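\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{\operatorname{CR}}

\title{A Short Proof of an Unconditional Lower Bound\\ for Shoreline Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher moving at unit speed in the plane has to reach a straight line
whose position is entirely unknown.  Temerev showed that no deterministic
path has competitive ratio below $C_{\log}=12.5937\ldots$.  We give a short
proof of the stronger bound
\[
  \CR>12.8,
\]
again for arbitrary paths.  The proof cuts each one-dimensional projection
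at its alternating records, completes a square on each piece, and averages
over directions.  It uses no sorting of turns and no scheduling, and its
numerical part is one tangent line to a convex function of one variable.
\end{abstract}

\noindent\textbf{MSC 2020:} 90B40, 68W27.\quad
\textbf{Keywords:} shoreline search, online search, competitive ratio,
linear search, lower bound.

\section{Introduction}

The shoreline problem asks for a planar path that quickly meets every
straight line.  The time needed to meet a line is divided by the distance of
that line from the starting point, and the supremum of these quotients is the
competitive ratio of the path.

A logarithmic spiral achieves $13.8111\ldots$ \cite{bcr,finchzhu}.  For a
long time the lower bounds were $6.3972\ldots$, from the problem with known
distance \cite{isbell}; $9$, from search on a line \cite{becknewman}; and
$12.5385\ldots$, for cyclic paths only \cite{langetepe}.  Temerev
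\cite{temerev1} proved the bound $C_{\log}=12.5937\ldots$ for all paths, by
sorting the turns of each projection and solving a scheduling problem with
deadlines.  Koch \cite{koch} showed that the optimal ratio is computable.
Temerev \cite{temerev2} has since given a computer-assisted proof that the
spiral is optimal; it reduces the question to a control problem and verifies
a spline certificate on about $10^6$ boxes.  See \cite{alperngal} for search
games in general.  We prove the following, which contains the main theorem
of \cite{temerev1}.

\begin{theorem}[unconditional lower bound]\label{thm:main}
Let $d_0>0$.  Every deterministic search path, judged against the lines at
distance at least $d_0$, has
\[
  \CR_{d_0}>\frac{64}{5}=12.8 .
\]
In particular $\CR_{d_0}\geq C_{\log}>12.5937$, where $C_{\log}$ is the
unique solution of $G(C)=2/\pi$ for the function $G$ in \eqref{eq:G}.
\end{theorem}

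Nothing is assumed about the shape of the path.  The constant $12.8$ is below
the sharp one of \cite{temerev2}; the gain is a proof of about two pages
that can be checked by hand and relies on none of the results just cited.

There are three steps.  First, each projection $x$ of the path is cut into
phases at the times when it starts to break its record on the opposite side.
Second, a completed square bounds the \emph{energy}
$\int(3+4|x'|)^2\,dt/t$ of each phase; the resulting sum shows that the
energy is at least $32.3$ per unit of $\log t$ if the ratio is at most
$12.8$.  Third, the average of the energy over all directions is at most
$17+48/\pi<32.3$ per unit of $\log t$.

The plan of projecting, integrating against $dt/t$ and averaging over
directions is due to Temerev \cite{temerev1}, and measuring length between
alternating records is classical in linear search
\cite{becknewman,alperngal}.  We change two things.  We divide the length of
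a phase by the time at which the phase ends.  The terms linking neighbouring
phases then telescope, whatever the order of the turn magnitudes, so sorting
is unnecessary.  We also use a quadratic cost where \cite{temerev1} uses
$|x'|$.  This replaces the scheduling argument by a pointwise inequality and
improves the constant.

The lower bound is proved in
Sections~\ref{sec:problem}--\ref{sec:angular}.  Section~\ref{sec:checks}
compares the argument with two known values, and
Section~\ref{sec:constant} locates the number $C_{\log}$.

\section{The search problem and scalar deadlines}\label{sec:problem}

A \emph{search path} is a $1$-Lipschitz map $\gamma:[0,\infty)\to\R^2$ with
$\gamma(0)=0$.  This includes every locally rectifiable path parametrized by
arclength.  For a unit vector $u$ and $d>0$, let $T_\gamma(u,d)$ be the first
time at which $\langle u,\gamma(t)\rangle=d$, or $\infty$ if there is none,
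and set
\[
  \CR_{d_0}(\gamma)=\sup_{\|u\|=1,\ d\geq d_0}\frac{T_\gamma(u,d)}{d}.
\]
Suppose that $\CR_{d_0}(\gamma)\leq C$, where $C>1$.  Replacing $\gamma(t)$
by $\gamma(Cd_0t)/(Cd_0)$, we may assume that $d_0=1/C$.  Every projection
$x(t)=\langle u,\gamma(t)\rangle$ is then $1$-Lipschitz with $x(0)=0$, and
\begin{equation}\label{eq:deadline}
  x\text{ takes both values $d$ and $-d$ on }[0,Cd],
  \quad\text{for every }d\geq1/C.
\end{equation}
In the next two sections $x$ is any real function with these properties.

\section{Alternating records}\label{sec:records}

Put $t_0=1$, and for $n\geq1$ define
\[
  r_n=\max_{0\leq t\leq t_{n-1}}(-1)^nx(t),
  \qquad
  t_n=\inf\{t\geq0:(-1)^nx(t)>r_n\}.
\]
Thus $r_n$ is the standing record on the side $(-1)^n$, and $t_n$ is the
moment when $x$ starts to break it.  We call $[t_n,t_{n+1}]$ the $n$-th
\emph{phase} and write
\[
  p_n=\frac{r_n}{t_n},\qquad q_n=\frac{t_{n+1}}{t_n}\qquad(n\geq1).
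\]

\begin{lemma}[length of a phase]\label{lem:phase}
The times $t_n$ are finite and tend to infinity, and $1\leq t_1\leq C$.  For
$n\geq1$ we have $1/C\leq p_n\leq1$, $\ 1\leq q_n\leq C$, and
\begin{equation}\label{eq:phase}
  \frac1{t_{n+1}}\int_{t_n}^{t_{n+1}}|x'|\,dt
  \ \geq\ \frac1C\Bigl(2q_{n+1}+1-\frac1{q_n}\Bigr)+p_{n+1}-p_n .
\end{equation}
\end{lemma}

\begin{proof}
Assume inductively that $1\leq t_{n-1}<\infty$.  Then $r_n\geq1/C$ by
\eqref{eq:deadline}.  Applying \eqref{eq:deadline} with $d\downarrow r_n$
gives $t_n\leq Cr_n$.  Also $t_n\geq t_{n-1}$ by definition, and
$r_n\leq t_{n-1}$ because $|x(t)|\leq t$.  Hence
\[
  r_n\leq t_{n-1}\leq t_n\leq Cr_n ,
\]
which gives the bounds on $t_1$, $p_n$ and $q_n$.  By continuity
$x(t_n)=(-1)^nr_n$, so $t_{n+1}-t_n\geq r_n+r_{n+1}\geq2/C$ and
$t_n\to\infty$.

The function $(-1)^nx$ attains its maximum over $[0,t_n]$ at $t_n$.  Its
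maximum $r_{n+2}$ over $[0,t_{n+1}]$ is therefore attained in the $n$-th
phase.  During that phase it starts at $r_n$, reaches $r_{n+2}$, and ends at
$-r_{n+1}$.  Consequently
\[
  \frac1{t_{n+1}}\int_{t_n}^{t_{n+1}}|x'|\,dt
  \geq\frac{2r_{n+2}+r_{n+1}-r_n}{t_{n+1}}
  =2p_{n+2}q_{n+1}+p_n\Bigl(1-\frac1{q_n}\Bigr)+p_{n+1}-p_n .
\]
In the two products, use $p_{n+2}\geq1/C$ and $p_n\geq1/C$.
\end{proof}

\section{A finite-window energy estimate}\label{sec:energy}

\begin{lemma}[energy]\label{lem:energy}
If $C=64/5$, then for every $T\geq C$,
\begin{equation}\label{eq:energy}
  \int_1^T\bigl(3+4|x'|\bigr)^2\,\frac{dt}{t}
  \ \geq\ 32.3\,\log\frac{T}{C^2}-192 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: completing a square.}
Let $w=3+4|x'|$.  Expanding $(w-8t/t_{n+1})^2\geq0$ and dividing by $t$
gives
\[
  \frac{w^2}{t}\geq\frac{48+64|x'|}{t_{n+1}}-\frac{64\,t}{t_{n+1}^2}.
\]
Integrate over the $n$-th phase and insert \eqref{eq:phase}, noting that
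$64/C=5$:
\begin{align}
  \int_{t_n}^{t_{n+1}}w^2\,\frac{dt}{t}
  &\geq 10q_{n+1}+(48+5)\Bigl(1-\frac1{q_n}\Bigr)
     -32\Bigl(1-\frac1{q_n^2}\Bigr)+64(p_{n+1}-p_n)\notag\\
  &=f(q_n)+\Phi_{n+1}-\Phi_n,\label{eq:onephase}
\end{align}
where
\[
  f(q)=10q+21-\frac{53}{q}+\frac{32}{q^2},
  \qquad
  \Phi_n=10q_n+64p_n\in[0,192].
\]

\emph{Step 2: $f(q)\geq32.3\log q$ for all $q\geq1$.}
The function $g(q)=f(q)-32.3\log q$ is convex, because
$q^4g''(q)=32.3q^2-106q+192$ has negative discriminant.  At $q=2.15$ we have
$f(q)>24.77$ and $\log q<0.766$, so $g(q)>0.02$.  At the same point
\[
  q^3g'(q)=10q^3-32.3q^2+53q-64=0.027,
\]
so $0<g'(q)<0.003$.  On $[1,\infty)$ the tangent line at $2.15$ is therefore
at least $0.02-1.15\cdot0.003>0$, and $g$ lies above it.

\emph{Step 3: summation.}
Choose $N\geq1$ with $t_N\leq T<t_{N+1}$, so that $t_N\geq T/C$.  Summing
\eqref{eq:onephase} over $1\leq n<N$ and using Step~2,
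\[
  \int_1^Tw^2\,\frac{dt}{t}
  \geq32.3\log\frac{t_N}{t_1}+\Phi_N-\Phi_1
  \geq32.3\log\frac{T}{C^2}-192 .\qedhere
\]
\end{proof}

\section{The angular average and the lower bound}\label{sec:angular}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\CR_{d_0}(\gamma)\leq C=64/5$, and rescale as in
Section~\ref{sec:problem}.  Let $u_\theta=(\cos\theta,\sin\theta)$.  For
almost every $t$ the velocity $\gamma'(t)$ exists and has norm at most $1$,
and then
\[
  \frac1\pi\int_0^\pi\bigl(3+4|\langle u_\theta,\gamma'(t)\rangle|\bigr)^2d\theta
  \leq\frac1\pi\int_0^\pi\bigl(3+4|\cos\theta|\bigr)^2d\theta
  =17+\frac{48}{\pi}.
\]
Apply \eqref{eq:energy} to each $x=\langle u_\theta,\gamma\rangle$ and
average over $\theta$.  By Tonelli's theorem,
\[
  \Bigl(17+\frac{48}{\pi}\Bigr)\log T\ \geq\ 32.3\log\frac{T}{C^2}-192
  \qquad(T\geq C).
\]
Since $17+48/\pi<17+48/3.14<32.3$, this fails for large $T$.  Hence
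$\CR_{d_0}(\gamma)>12.8$.  The last sentence of the theorem follows because
$12.5937<C_{\log}<12.8$; see Section~\ref{sec:constant}.
\end{proof}

\section{Two consistency checks}\label{sec:checks}

Neither remark is needed for the theorem.

\begin{remark}[one dimension]
Lemma~\ref{lem:phase} holds for every $C>1$, and the left side of
\eqref{eq:phase} is at most $1-1/q_n$.  So the partial sums of
\[
  \sum_n\Bigl(2q_n+\frac{C-1}{q_n}-(C-1)\Bigr)
\]
are bounded above.  Each term is at least $2\sqrt{2(C-1)}-(C-1)$, which is
positive when $C<9$.  This recovers the sharp constant $9$ for search on a
line \cite{becknewman}.  At $C=9$ a term vanishes exactly when $q_n=2$, as
for the doubling strategy.
\end{remark}

\begin{remark}[axis-parallel lines]
Lines parallel to the coordinate axes can be found with ratio
$12.5385\ldots$ \cite{langetepe}, so the proof must break down when only two
directions are used.  It does: the mean of
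$(3+4|\langle u,\gamma'\rangle|)^2$ over the two axes can be as large as
$17+12\sqrt2>33.9$.
\end{remark}

\section{The constant \texorpdfstring{$C_{\log}$}{Clog}}\label{sec:constant}

This section involves no search paths; it only compares the constant of
\cite{temerev1} with $12.8$.  For $C>3$ that paper defines
\begin{equation}\label{eq:G}
  G(C)=\frac1C+\Bigl(1-\frac1C\Bigr)m(C),
  \qquad
  m(C)=\inf_{1<q<(C-1)/2}\frac{-\log\bigl(1-\frac{2q}{C-1}\bigr)}{\log q}.
\end{equation}
The infimum can be eliminated.  Put
\[
  \mu=\mu(C)=\frac{2C/\pi-1}{C-1},
  \qquad
  \Psi(C)=\log\Bigl(\frac C\pi-\frac12\Bigr)
          -\Bigl(1+\frac1\mu\Bigr)\log(1+\mu).
\]

\begin{proposition}
The equation $G(C)=2/\pi$ has exactly one solution $C_{\log}>3$.  It is less
than $12.8$, and $C-C_{\log}$ has the sign of $\Psi(C)$ for every $C>3$.
\end{proposition}

\begin{proof}
For $\nu>0$, rearranging the definition shows that $m(C)\geq\nu$ if and only
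if $(C-1)/2\leq q/(1-q^{-\nu})$ for all $q>1$; values $q\geq(C-1)/2$ impose
no condition.  The right side is smallest when $q^\nu=1+\nu$.  Thus
$m(C)\geq\nu$ if and only if $C\leq c(\nu)$, where
\[
  c(\nu)=1+2\min_{q>1}\frac{q}{1-q^{-\nu}}=1+\frac2\nu(1+\nu)^{1+1/\nu}.
\]
The first expression shows that $c$ is strictly decreasing, and the second
that it is continuous.  Hence $m(C)-\nu$ has the sign of $c(\nu)-C$.

Now $G(C)-2/\pi=(1-1/C)\bigl(m(C)-\mu(C)\bigr)$, and $\mu(C)$ is positive
and increasing.  So $G(C)-2/\pi$ has the sign of the continuous, strictly
decreasing function $c(\mu(C))-C$.  Since $(C-1)\mu/2=C/\pi-1/2$, this is
also the sign of $-\Psi(C)$.  Finally, $\Psi(12.5)=-0.008\ldots$ and
$\Psi(12.8)=0.018\ldots$.
\end{proof}

More digits come from evaluating $\Psi$.  At $C=12.59370967012467$ one has
$\mu=0.605276894378425078\ldots$ and
\[
  \Psi(C)=1.255246251659325035\ldots-1.255246251659324809\ldots
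  \in(2,3)\cdot10^{-16},
\]
while $0.089<\Psi'<0.090$ within distance $10^{-14}$ of this point.
Therefore
\[
  12.59370967012466<C_{\log}<12.59370967012468,
\]
in agreement with the enclosure certified by ball arithmetic in
\cite{temerev1}.  The bound $\CR_{d_0}>12.8$ does not depend on these digits.

\section*{Disclosure of AI assistance}

This note was written by an AI model (Claude, Anthropic).  The numerical
values derived in it were worked out directly, without running software.

\end{document}
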